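\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=28mm]{geometry}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lap}{Lap}
\DeclareMathOperator{\Ch}{Ch}
\def\C{\mathbb{C}}\def\R{\mathbb{R}}\def\A{\mathbb{A}}
\def\PP{\mathbb{P}}\def\Gm{\mathbb{G}_m}\def\pr{\mathrm{pr}}
\def\cO{\mathcal{O}}\def\cV{\mathcal{V}}\def\cW{\mathcal{W}}
\def\cM{\mathcal{M}}\def\cI{\mathcal{I}}\def\cG{\mathcal{G}}
\def\cH{\mathcal{H}}\def\cA{\mathcal{A}}\def\fF{\mathfrak{F}}

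\title{Laplace integral representations of rigid linear Pfaffian systems with irregular singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that an irreducible rigid connection on a smooth complex variety $X$, with arbitrary irregular singularities, is a direct summand of the Laplace transform of a regular holonomic system on $X\times\A^1$. The only further assumption concerns the determinant, and it is automatic for $X\subset\C^n$.
We also prove that the Fourier--Laplace transform preserves the number of accessory parameters in any number of variables.
As an application, Simpson's conjecture for cohomologically rigid regular connections implies its analog for irregular connections, and the Hodge theoretic consequence of that analog holds unconditionally.
An example shows that Katz's reduction to rank one fails in two variables.
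\end{abstract}

\tableofcontents

\section{Introduction}

In this paper, we show that rigid linear Pfaffian systems with irregular singularities come from systems with regular singularities by a single Laplace transform.
The question belongs to Katz theory.
On $\PP^1$, Katz \cite{Ka} reduced every irreducible rigid Fuchsian system to rank one by additions and middle convolutions.
Bloch--Esnault \cite{BE} proved that the Fourier--Laplace transform preserves the index of rigidity, and Arinkin \cite{Ar} and Deligne extended the reduction to irregular singularities.
From this algorithm Sabbah deduced that, under suitable conditions on the exponents, rigid equations on $\PP^1$ carry an irregular Hodge filtration \cite{Sa18} and are of exponential geometric origin \cite{Sa23}.

The operations of Katz theory are also available in several variables.
Haraoka \cite{Ha} defined the middle convolution for logarithmic Pfaffian systems.
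Adachi \cite{Ad} defined the middle Laplace transform for a class of irregular Pfaffian systems, and used it to construct confluent hypergeometric systems from regular ones.
He proposed to study their Stokes multipliers by the method of Balser--Jurkat--Lutz \cite{BJL}, which requires a Laplace integral whose kernel has regular singularities.

The converse problem is whether \emph{every} rigid system has an integral representation.
Simpson \cite{Si} conjectured that rigid regular connections are of geometric origin.
Kontsevich \cite[Conjecture 6]{Ko} made a corresponding conjecture, with exponential integrals, for holonomic modules without self-extensions.
The proof on $\PP^1$ is not available here: we shall see that a cohomologically rigid system in two variables need not be reducible to rank one.

We prove the following, with no restriction on the number of variables, the singular locus, the pole orders or the ramification.
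\begin{itemize}
\item An irreducible rigid connection, whose determinant is regular up to an exponential factor, is a direct summand of $\int N\,e^{-t}\,dt$ for a simple \emph{regular} holonomic module $N$ on $X\times\A^1_t$ (Theorem \ref{thm:A}).
\item The theorem of Bloch--Esnault holds in any number of variables (Theorem \ref{thm:B}).
\item Cohomological rigidity and quasi-unipotence pass to a suitable kernel $N$ (Theorem \ref{thm:C}). For cohomologically rigid connections, this reduces the irregular version of Simpson's conjecture to the original one, and it realizes them inside exponential Hodge modules (Corollary \ref{cor:D}).
\end{itemize}
We do not prove Simpson's conjecture itself.

The kernel $N$ is constructed in three steps.
\begin{enumerate}[\bf Step 1.]
\item Multiply all irregular values by $T>0$, keeping the monodromy and the Stokes data.
\item Show from rigidity that this transcendental deformation is an algebraic connection on $X\times\Gm$, and that rescaling this new connection amounts to dilating the new variable.
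\item Take the inverse Laplace transform in the new variable. The result is invariant under rescaling, so it has no nonzero irregular value.
\end{enumerate}

The deformation in Step 1 is due to Mochizuki \cite[\S4.5]{Mo11}, and it is an isomonodromic deformation in the sense of \cite{JMU}.
Its use here is parallel to Simpson's use of the $\C^\times$-action on Higgs bundles.
The closest earlier result is Mochizuki's equivalence \cite{Mo21} between exponential Hodge modules and integrable mixed twistor modules that are rescalable, a notion going back to Hertling--Sevenheck and Sabbah \cite{Sa18}.
There, the integrable structure and the rescalability are hypotheses; here we start from a bare connection and use only its rigidity.
In Section \ref{sec:acc} we use a lifting of intersection cohomology classes in the spirit of \cite{BBFGK}.
In Section \ref{sec:kernel} we use the idea of Brieskorn's proof of the monodromy theorem \cite{Br}.

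The paper is arranged as follows.
Section \ref{sec:def} gives the definitions and states the main theorems.
Section \ref{sec:cat} describes the rescaling as a functor.
Sections \ref{sec:alg} and \ref{sec:lap} carry out Steps 2 and 3.
Section \ref{sec:acc} treats accessory parameters, and Section \ref{sec:kernel} treats the kernel.
The example is given in Section \ref{sec:ex}.

Two problems remain for future work.
The first is to compute the local data of $N$, and with them the Stokes multipliers, from the formal data of the given system.
The second is to decide whether the covering of degree $m$ in Theorem \ref{thm:family} is ever needed.

\section{Rigidity in several variables}\label{sec:def}

Unless otherwise stated, varieties are smooth, connected and quasi-projective over $\C$.
A \emph{connection} is an algebraic vector bundle with an integrable connection.
We write $e^f=(\cO,d+df)$, and $\End^0$ for the traceless endomorphisms.
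A \emph{family} on $X\times S$ is a vector bundle with an integrable connection relative to $S$.
Its fibre over $s$ is denoted by a subscript.

\subsection{Formal types and Stokes flags}

Fix a smooth projective compactification $\bar X$ of $X$ whose boundary is a divisor $\bigcup D_i$.
For each $i$, fix rational functions $(z,y)=(z,y_1,\dots,y_{n-1})$ which are coordinates at a general point $p\in D_i$, with $D_i=\{z=0\}$ there.
Let $\Delta_p$ be the germ at $p$ of the curve $y=y(p)$.

Let $V$ be a connection on $X$.
By the Levelt--Turrittin theorem, $(V,\nabla_{\partial_z})$ becomes over $\overline{\C(D_i)}((z))$ a direct sum of direct images, under maps $z=w^e$, of modules
\begin{equation}\label{eq:model}
e^{a}\otimes(d+J\,dw/w),\qquad a\in w^{-1}\overline{\C(D_i)}[w^{-1}].
\end{equation}
Here $J$ is a Jordan matrix, which is constant by integrability.
The $a$ are the \emph{irregular values}, and the eigenvalues of the $J$ are the \emph{exponents}.
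The collection $\fF$ of these isomorphism classes, for all $i$, is the \emph{formal type} of $V$.
We write $\fF(u)$ for the type obtained by replacing each $a$ with $ua$.

Consider a holomorphic family of meromorphic connections on a disc with a pole at $z=0$, parametrized by a polydisc.
We call it \emph{good} if, after ramification, it has a formal decomposition into modules \eqref{eq:model} with coefficients holomorphic in the parameters, and the leading coefficient of each nonzero difference $a-a'$ vanishes nowhere.
The Levelt--Turrittin algorithm inverts only finitely many functions.
Hence an algebraic family is good over a dense Zariski open set of parameters.

By Sibuya's theorem (\cite{Sib}; see also \cite[Chapter 10]{Sa13}), a good family has a fundamental matrix $He^{-Q}$ near each direction and each parameter.
Here $Q$ is diagonal with entries $a$, and $H^{\pm1}$ are holomorphic in $z$ and the parameters, of moderate growth in $z$.
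In a non-Stokes direction the functions $|e^{-a}|$ are totally ordered by growth.
This defines the \emph{Stokes flag} in the space of horizontal sections, and it depends holomorphically on the parameters.
Near a given parameter, we fix a finite set $\Theta$ of non-Stokes directions which meets every interval between Stokes directions and has all gaps smaller than $\pi/\ell$, where $\ell$ exceeds the pole orders of the $a$.
From now on, ``the flags'' are those in the directions of $\Theta$.

The following facts are classical (cf.\ \cite{JMU,Sa13}).

\begin{lemma}\label{lem:stokes}
\begin{enumerate}[(i)]
\item Consider two meromorphic connections on a disc with the same irregular values. An isomorphism of their local systems which preserves the flags is meromorphic.
\item A flat holomorphic connection over $z\ne0$ which extends a good family in the parameter directions is meromorphic along $z=0$ if and only if the flags are horizontal.
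\item A holomorphic section of an algebraic vector bundle on $X$ is algebraic if it is meromorphic on $\Delta_p$ for all $p$ in a nonempty analytic open subset of each $D_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (i), the matrix of the isomorphism is $H'e^{-Q}Ce^{Q}H^{-1}$ with $C$ constant.
In (ii), write a horizontal frame as $Y=He^{-Q}C$, where $C$ depends on the parameters only.
For a derivative $\partial$ in a parameter, $\partial Y\cdot Y^{-1}$ is the sum of terms of moderate growth and of
\[
He^{-Q}(\partial C\cdot C^{-1})e^{Q}H^{-1}.
\]
In both cases, the expression has moderate growth on a non-Stokes ray exactly when the middle matrix preserves the standard flag.
It has exponential order less than $\ell$, so by the Phragm\'en--Lindel\"of principle it suffices to test the rays in $\Theta$.
This proves (i) and (ii).

In (iii), the Laurent coefficients in $z$ are holomorphic in $y$.
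By Baire's theorem and the identity theorem, those of sufficiently negative order vanish on a Zariski open subset of $D_i$.
The claim follows from Levi's extension theorem and GAGA.
\end{proof}

\subsection{Parabolic cohomology}

We use Kashiwara's conjecture, proved by Mochizuki \cite[\S19.4]{Mo11}.
For a semisimple holonomic module $M$, it says the following.
\begin{enumerate}[(K1)]
\item The direct image of $M$ by a projective morphism is a direct sum of shifts of semisimple modules.
\item The graded pieces of the monodromy filtration on the unipotent nearby cycles of $M$ along a regular function are semisimple.
\end{enumerate}

For a connection $V$ on $Y$ and a smooth compactification $j:Y\to\bar Y$, we set
\[
H^1_p(Y,V):=\Ext^1(\cO_{\bar Y},j_{!*}V).
\]
An extension of two minimal extensions has no submodule or quotient supported on the boundary, so it is itself a minimal extension.
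Therefore, for any open embedding $j$,
\begin{equation}\label{eq:inj}
\Ext^1(j_{!*}V,j_{!*}V')\longrightarrow\Ext^1(V,V')\quad\text{is injective.}
\end{equation}
In particular $H^1_p(Y,V)$ is a subspace of the de Rham cohomology $H^1(Y,V)$.

\begin{lemma}\label{lem:par}
\begin{enumerate}[(i)]
\item A class in $H^1(X,V)$ lies in $H^1_p(X,V)$ if it vanishes in the cokernel of $\nabla_{\partial_z}$ on $V\otimes\overline{\C(D_i)}((z))$ for every $i$.
\item For semisimple $V$, the space $H^1_p(Y,V)$ does not depend on $\bar Y$ and does not change when $Y$ is shrunk. If $q:Y\to Y'$ is finite \'etale, then $H^1_p(Y,V)=H^1_p(Y',q_+V)$.
\item $H^1_p(V\boxtimes V')=H^1_p(V)\otimes H^0(V')\oplus H^0(V)\otimes H^1_p(V')$. A class in $H^1_p$ of $Y\times B$ restricts to a class in $H^1_p$ of a general fibre $Y\times\{b\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
By the cosupport condition for $j_{!*}$, the group $\Ext^1(\cO,j_{!*}V)$ does not change when a closed subset of codimension at least two is removed.

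In (i), the extension of $\cO$ by $V$ splits formally on a very general $\Delta_p$.
The functor $j_{!*}$ commutes with restriction to a general $\Delta_p$, and on a disc it commutes with completion.
So the sequence of minimal extensions is exact outside codimension two.

For (ii), extend $q$, which may be the identity, to a morphism $\bar q$ of smooth compactifications.
It is finite outside a subset of codimension two in the target, which gives $H^1_p(Y,V)\subset H^1_p(Y',q_+V)$.
By (K1), $j_{!*}q_+V$ is a summand of $\bar q_+j_{!*}V$, which gives equality.

Part (iii) follows from the K\"unneth formula and generic base change.
\end{proof}

A simple holonomic module $M$ is the minimal extension of an irreducible connection $V$ on a smooth open subset $Y$ of its support.
Since $\End V$ is semisimple, the number
\[
h(M):=\dim H^1_p(Y,\End V)=b_1(\bar Y)+\dim H^1_p(Y,\End^0V)
\]
depends only on $M$.
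We call it the \emph{number of accessory parameters}.
For $Y$ open in $\PP^1$, the index of rigidity is $2-h(M)$.

\subsection{Main theorems}

Let $E$ be an irreducible connection of rank $r$ on $X$.
Choose general points $p_i\in D_i$, a base point, and paths from it to the discs $\Delta_{p_i}$.
The monodromy representation and the flags on the $\Delta_{p_i}$ form the \emph{monodromy datum} of $E$.
It is a point, defined up to $\mathrm{GL}_r$, of the product $R$ of $\Hom(\pi_1(X),\mathrm{GL}_r)$ and finitely many flag varieties.

\begin{definition}
\begin{itemize}
\item $E$ is \emph{physically rigid} if every connection on $X$ with the same determinant and formal type is isomorphic to $E$.
\item $E$ is \emph{rigid} if, for general $p_i$, this is true for those such connections which are formally isomorphic to $E$ on each $\Delta_{p_i}$ and have a monodromy datum sufficiently close to that of $E$.
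\item $E$ is \emph{cohomologically rigid} if $H^1_p(X,\End^0E)=0$.
\end{itemize}
\end{definition}

Physical rigidity implies rigidity.
For regular connections, the last two notions are the usual ones, with fixed determinant and fixed local monodromy \cite{Si,EG}.

For a holonomic module $N$ on $X\times\A^1_t$, the partial Fourier--Laplace transform $\hat N=\int N e^{-ut}dt$ is the module on $X\times\A^1_u$ obtained from $N$ by setting $u=\partial_t$ and $\partial_u=-t$.
This is an equivalence of categories.
We put
\[
\Lap(N):=\hat N|_{u=1}=N/(\partial_t-1)N .
\]
This is the system on $X$ satisfied by the integrals $\int\psi(x,t)e^{-t}dt$ of solutions $\psi$ of $N$ over suitable paths.

On regular holonomic modules, $\partial_t-1$ is injective, because a nonzero element of its kernel would generate an irregular submodule $N'\boxtimes e^t$.
Hence $\Lap$ is exact on them and equals the direct image $\int Ne^{-t}dt$.

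We consider the condition
\begin{equation}\label{eq:det}
\det E\otimes e^{-g}\text{ is regular for some }g\in\cO(X).
\end{equation}
It always holds when $X$ is open in $\C^n$, since a closed rational $1$-form is then the sum of an exact form and a logarithmic form.

\begin{theorem}\label{thm:A}
Let $E$ be an irreducible connection on $X$ satisfying \eqref{eq:det}.
Suppose that $E$ is rigid or cohomologically rigid.
Then there is a simple regular holonomic module $N$ on $X\times\A^1$ such that $E$ is a direct summand of $\Lap(N)$.
If $E$ is physically rigid, then $N$ can be chosen with $E\cong\Lap(N)$.
\end{theorem}

\begin{theorem}\label{thm:B}
For every simple holonomic module $M$ on $X\times\A^1$, we have $h(\hat M)=h(M)$.
\end{theorem}

The number $h$ is also unchanged by rank one twists and birational changes of variables.
It is therefore preserved by the total Fourier--Laplace transform and by the middle convolution of $\mathcal D$-modules in any direction.

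\begin{theorem}\label{thm:C}
Let $E$ be irreducible and cohomologically rigid, and assume \eqref{eq:det}.
Then there is a simple regular holonomic module $N$ on $X\times X\times\A^1$ with the following properties.
\begin{enumerate}[(i)]
\item $E\boxtimes E$ is a direct summand of $\Lap(N)$.
\item $N$ is the minimal extension of a cohomologically rigid connection $L$ on an open subset of its support.
\item If $\det E$ has finite order and the exponents of $E$ are rational, then $\det L$ has finite order and $L$ has quasi-unipotent local monodromy.
\end{enumerate}
If $E$ is also physically rigid, then $X\times X$ and $E\boxtimes E$ can be replaced by $X$ and $E$.
\end{theorem}

\begin{corollary}\label{cor:D}
Let $E$ be irreducible and cohomologically rigid, with determinant of finite order and rational exponents.
\begin{enumerate}[(i)]
\item $E$ is a direct summand of $\Lap(N')$, where $N'$ underlies a polarizable pure Hodge module on $X\times\A^1$.
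\item Assume Simpson's conjecture in the following form: every \emph{regular} connection satisfying the hypotheses on $E$ is, on a dense open set, a subquotient of a Gauss--Manin connection. Then $E$ is, on a dense open set, a subquotient of $\cH^kg_+e^{f}$ for some $k$, some $g:Y\to X$ and some $f\in\cO(Y)$.
\end{enumerate}
\end{corollary}

\section{Categorical interpretation of the rescaling}\label{sec:cat}

\begin{proposition}\label{prop:resc}
The group $\R_{>0}\times\Aut(\C)$ acts on holonomic modules, and on their derived categories, by exact equivalences $M\mapsto M^{[T]}$ and $M\mapsto M^{[\tau]}$.
The latter is $\tau$-semilinear.
They have the following properties.
\begin{enumerate}[(i)]
\item They commute with direct and inverse images, tensor products and duality.
\item $(e^f)^{[T]}\cong e^{Tf}$ and $(e^f)^{[\tau]}\cong e^f$. If $M$ is regular, then $M^{[T]}\cong M$, and $M^{[\tau]}$ is the regular module obtained by applying $\tau$ to the coefficients of the solution complex.
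\item They take connections to connections, and $V^{[T]}$ has the same local system as $V$. At each puncture of each curve, $[T]$ multiplies the irregular values by $T$ and keeps the formal monodromy and the flags, while $[\tau]$ keeps the irregular values and applies $\tau$ to the formal monodromy.
\end{enumerate}
\end{proposition}
\begin{proof}
The enhanced solution functor of D'Agnolo--Kashiwara is fully faithful and compatible with the operations in (i) \cite[\S9]{DK16}.
By Ito \cite{It}, it is an anti-equivalence from algebraic holonomic complexes on $X$ to algebraic $\C$-constructible enhanced ind-sheaves on the bordered space $(X,\bar X)$.
Under it, modules correspond to the objects whose underlying constructible complex is perverse.

Enhanced ind-sheaves live on $X\times\R$.
Multiplication by $T$ on $\R$ preserves the addition and the order.
So it induces an autoequivalence which commutes with all operations, fixes ordinary sheaves, and sends the exponential object $\mathbb E^{\varphi}$ to $\mathbb E^{T\varphi}$.
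Extension of scalars by $\tau$ (cf.\ \cite{BHHS}) also commutes with all operations, and it fixes $\mathbb E^\varphi$.

The definition of $\C$-constructibility requires, after stratification, blow-up and ramification, a local system in the interior and isomorphisms on sectors with sums $\bigoplus\mathbb E^{\mathrm{Re}\,a}$ over a good set of irregular values.
Both autoequivalences preserve this condition, and both preserve perversity of the underlying complex.
This defines the action and proves (i) and (ii).

A holonomic module is a connection exactly when its enhanced solution complex is a local system on the interior $X$, and this is preserved.
On a curve, the sectorial decompositions $\bigoplus\mathbb E^{\mathrm{Re}\,a}$ give the irregular values, and their transition matrices give the Stokes data \cite{DK18}.
These matrices are unchanged by $[T]$, and $[\tau]$ applies $\tau$ to their entries.
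This proves (iii).
\end{proof}

Applying (iii) on very general discs $\Delta_p$, we see that $V^{[T]}$ has formal type $\fF(T)$ if $V$ has formal type $\fF$.
By (i), both operations preserve cohomological rigidity.

\section{Algebraicity of the rescaling}\label{sec:alg}

In this section, $E$ is an irreducible connection of rank $r$ and formal type $\fF$, and $\det E$ is regular.
Let $v$ be the coordinate of $\Gm$.
For $\lambda\in\C^\times$, we write $\lambda^*$ for the pull-back by $v\mapsto\lambda v$.

\begin{theorem}\label{thm:family}
Suppose that $E$ is rigid or cohomologically rigid.
Then there are $m\ge1$ and a connection $\cV$ on $X\times\Gm$ such that
\begin{enumerate}[(a)]
\item $\cV_1\cong E$ and $\det\cV\cong\pr^*\det E$;
\item $\cV^{[\lambda^m]}\cong\lambda^*\cV$ for all $\lambda>0$;
\item the geometric generic fibres of the $\zeta^*\cV$, where $\zeta^m=1$, are irreducible and pairwise non-isomorphic.
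\end{enumerate}
If $E$ is physically rigid, then $m=1$.
\end{theorem}

In (b), the rescaling is taken on $X\times\Gm$.
Thus (b) also controls the singularities at $v=0$ and $v=\infty$.

\subsection{Families of connections}

A family over a curve $B$ is defined over a countable field, and all but countably many points of $B$ are generic over that field.
This gives the first assertion of the next lemma.

\begin{lemma}\label{lem:compare}
Let $\cW,\cW'$ be families on $X\times B$ whose fibres are irreducible and isomorphic at uncountably many points.
Then their geometric generic fibres are irreducible and isomorphic.
If both are connections on $X\times B$, then $\cW'\cong\cW\otimes\chi$ over a dense open subset of $B$, for a rank one connection $\chi$ on that subset.
\end{lemma}

For the second assertion, take for $\chi$ the one-dimensional $\C(B)$-space of morphisms between the generic fibres, with its induced connection.

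For a family $\cW$ on $X\times S$, the \emph{Kodaira--Spencer map} $\kappa:T_sS\to H^1(X,\End\cW_s)$ sends a tangent vector to the obstruction to lifting it to a derivation of $\cW$ commuting with the relative connection.

\begin{lemma}\label{lem:integrable}
Suppose that the geometric generic fibre of $\cW$ is irreducible and that $\det\cW\cong\pr^*\det E$.
Then $\kappa$ takes values in $H^1(X,\End^0\cW_s)$.
If $\kappa$ vanishes at the generic point, then after shrinking $S$ the family is a connection on $X\times S$ with determinant $\pr^*\det E$, defined over the same field.
\end{lemma}
\begin{proof}
The trace of $\kappa$ is the Kodaira--Spencer map of the determinant, which is zero.
Lift commuting coordinate fields of $S$, and correct the lifts by scalars so that they act in the standard way on $\pr^*\det E$.
Their commutators are traceless horizontal endomorphisms of the generic fibre, so they vanish.
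\end{proof}

Now let $u$ be a unit on $S$, and suppose that the geometric generic fibre of $\cW$ has type $\fF(u)$.
The restrictions of the $\cW_s$ to the discs $\Delta_p$ form a good family of type $\fF(u)$ for $(p,s)$ in a dense Zariski open subset of $D_i\times S$.
We call $s_0$ \emph{ordinary} if $D_i\times\{s_0\}$ meets this subset for every $i$.
We then choose general $p_i$ with $(p_i,s_0)$ in it.

Let $s_0$ be ordinary with $u(s_0)>0$.
For $s$ near $s_0$ with $u(s)>0$, put
\[
V_s:=(\cW_s)^{[1/u(s)]}.
\]
This connection has type $\fF$ along $D_i$ and on $\Delta_p$ for $p$ near $p_i$.
By Proposition \ref{prop:resc} (iii), its monodromy datum is that of $\cW_s$.
The datum of $\cW_s$ is defined and holomorphic for all $s$ near $s_0$.

\begin{lemma}\label{lem:iso}
\begin{enumerate}[(i)]
\item If $\cW$ is a connection on $X\times S$, then $V_s\cong V_{s_0}$ for all such $s$.
\item If $V_s\cong V_{s_0}$ for all such $s$, and $du(s_0)\neq0$, then $\kappa=0$ at $s_0$.
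\end{enumerate}
\end{lemma}
\begin{proof}
(i) Parallel transport identifies the local systems of $V_{s_0}$ and $V_s$.
By Lemma \ref{lem:stokes} (ii), it preserves the flags on $\Delta_p$ for $p$ near $p_i$.
By Lemma \ref{lem:stokes} (i) and (iii), it is algebraic.

(ii) The monodromy datum maps the real hypersurface $\{u>0\}$ near $s_0$ into one $\mathrm{GL}_r$-orbit $O\subset R$.
Being holomorphic, it maps a neighbourhood of $s_0$ into the Zariski closure of $O$.
Since $O$ is open in its closure, it maps a smaller neighbourhood $U$ into $O$.
A local section of $\mathrm{GL}_r\to O$ then gives a basis of horizontal sections of $\cW_s$, holomorphic in $s$, in which the datum is constant.
Declaring this basis horizontal defines a flat holomorphic connection on $X\times U$ which extends the family.

The flags are horizontal in $s$ for $p=p_i$ by construction.
They are horizontal in $p$ for each fixed $s$, by Lemma \ref{lem:stokes} (ii) applied to $\cW_s$.
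So they are horizontal near $(p_i,s_0)$, and by the same lemma the connection is meromorphic there.
By Lemma \ref{lem:stokes} (iii), the resulting lifts of the tangent vectors at $s_0$ are algebraic on $X$.
\end{proof}

Fix a countable algebraically closed field $k\subset\C$ over which $\bar X$, the $D_i$, the coordinates, $\det E$ and $\fF$ are defined.
In particular, the exponents lie in $k$.

\begin{proposition}\label{prop:spread}
Let $T>0$.
Suppose that $E$ is cohomologically rigid, or that $E$ is rigid and $T\notin k$.
Then there are a variety $S$, a unit $u$ on $S$ and a connection $\cW$ on $X\times S$, all defined over $k$, and a $k$-generic point $s_0\in S(\C)$, such that
\[
u(s_0)=T,\qquad\det\cW\cong\pr^*\det E,\qquad\cW_s\cong E^{[u(s)]}
\]
for all $s$ near $s_0$ with $u(s)>0$.
\end{proposition}
\begin{proof}
The number $T$, the connection $E^{[T]}$ and an isomorphism $\det E^{[T]}\cong\det E$ are defined over a finitely generated field $k(S)\subset\C$.
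This gives $S$, $u$, $s_0$ and a family $\cW$ with $\cW_{s_0}=E^{[T]}$.
Its geometric generic fibre has type $\fF(u)$, and $s_0$ is ordinary because it is generic.

Suppose that $E$ is cohomologically rigid.
For a vector field $\theta$ on $S$, the formal restriction of $\kappa(\theta)$ along $D_i$ is the Kodaira--Spencer class of $\fF(u)$.
Since $a$ and $J$ are defined over $k$, it is represented on each summand \eqref{eq:model} by $\theta(u)\,da$, which is exact.
By Lemma \ref{lem:par} (i), $\kappa(\theta)$ lies in $H^1_p(X,\End^0E^{[T]})=0$ at $s_0$.
We conclude by Lemmas \ref{lem:integrable} and \ref{lem:iso} (i).

Suppose that $E$ is rigid and $T\notin k$.
The connections $V_s$ have the determinant and the formal types of $E$, and their monodromy data tend to that of $V_{s_0}=E$.
Hence $V_s\cong E$.
We have $du(s_0)\ne0$, since $u$ is nonconstant and $s_0$ is generic.
We conclude by Lemmas \ref{lem:iso} (ii) and \ref{lem:integrable}.
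\end{proof}

\subsection{Homogeneity}

\begin{lemma}\label{lem:homog}
Let $B\subset\Gm$ be open, and let $\cV$ be a connection on $X\times B$ with $\det\cV\cong\pr^*\det E$.
Suppose that $\cV_v\cong E^{[v^m]}$ for $v$ in an open interval $I\subset\R_{>0}$.
Then, after a twist by a product of connections $(v-v_0)^{j/r}$ with $v_0\in\Gm\setminus B$ and $j\in\mathbb Z$, the connection $\cV$ extends to $X\times\Gm$ and satisfies (a) and (b).
\end{lemma}
\begin{proof}
For $\lambda$ near $1$, the connections $\cV^{[\lambda^m]}$ and $\lambda^*\cV$ have the same fibre $E^{[\lambda^mv^m]}$ at each $v\in I\cap\lambda^{-1}I$.
By Lemma \ref{lem:compare},
\begin{equation}\label{eq:twist}
\cV^{[\lambda^m]}\cong\lambda^*\cV\otimes\chi_\lambda
\end{equation}
over a dense open subset of $\Gm$.
Taking determinants shows that $\chi_\lambda^{\otimes r}$ is trivial.

Given $v_0\in\Gm\setminus B$, choose such a $\lambda$ with $\lambda v_0\in B$.
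For some $j$, the right-hand side of \eqref{eq:twist}, twisted by $(v-v_0)^{j/r}$, extends to a connection across $X\times\{v_0\}$.
Rescaling by $\lambda^{-m}$, we see that $\cV\otimes(v-v_0)^{j/r}$ extends as well.
This twist changes neither the fibres nor the determinant.
So we may assume that $B=\Gm$.

Now $\chi_\lambda$ is generically a subconnection of $\Hom(\lambda^*\cV,\cV^{[\lambda^m]})$, so it extends to $\Gm$.
Thus $\chi_\lambda=v^{j/r}$ for some $j$, and \eqref{eq:twist} holds on $X\times\Gm$.
The connection $v^{j/r}$ is fixed by rescaling and by $\lambda^*$.
Iterating \eqref{eq:twist} $r$ times therefore gives (b) for $\lambda^r$.
The numbers satisfying (b) form a subgroup of $\R_{>0}$ which contains a neighbourhood of $1$, so (b) holds in general.

Finally, for $\lambda\in I$ we have $\cV_1^{[\lambda^m]}\cong\cV_\lambda\cong E^{[\lambda^m]}$, which gives (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:family}]
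Apply Proposition \ref{prop:spread} with $T\notin k$.
Restrict $\cW$ to a complex curve $B\subset S$ through $s_0$ on which $u$ is \'etale.
Then $\cW_b\cong E^{[u(b)]}$ for $b$ in a real arc $I\ni s_0$.
We show that $\cW$ descends to a Kummer covering of the $u$-line.

Let $K$ be an algebraic closure of $\C(B)$.
Let $\mathcal S$ be the set of isomorphism classes of irreducible connections on $X_K$ which come from a connection on $X\times B'$, for some curve $B'$, through a $\C$-embedding $\C(B')\to K$.
Rescaling on $X\times B'$ defines an action of $\R_{>0}$ on $\mathcal S$.
It is well defined by Lemma \ref{lem:compare}, because rescaling commutes with taking fibres.
It commutes with the action of $\Aut(K/\C)$, which only changes the embedding.

Let $w\in\mathcal S$ be the class of $\cW$.
Let $\Gamma_w$ be its stabilizer in $\mathrm{Gal}(K/\C(u))$, and let $K_0\subset\C(B)$ be the fixed field of $\Gamma_w$.

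Take a real $c\ne1$ near $1$.
The curve $\{(b,b')\in B\times B\mid u(b')=c\,u(b)\}$ has a component $B_c$ containing uncountably many points of $I\times I$.
At these points, $\pr_1^*\cW^{[c]}$ and $\pr_2^*\cW$ have the same fibre.
By Lemma \ref{lem:compare}, we obtain $w^{[c]}=\sigma w$ for some $\sigma\in\Aut(K/\C)$ with $\sigma(u)=cu$.
Hence
\[
\sigma\Gamma_w\sigma^{-1}=\Gamma_{\sigma w}=\Gamma_{w^{[c]}}=\Gamma_w,
\]
and so $\sigma K_0=K_0$.
The branch locus of $K_0/\C(u)$ is thus a finite set stable under multiplication by $c$.
It is contained in $\{0,\infty\}$, and therefore $K_0=\C(v)$ with $v^m=u$.
We choose $v$ positive on $I$.

The class $w$ is irreducible and Galois invariant over $K_0$.
The obstruction to descending it lies in the Brauer group of $K_0$, which vanishes by Tsen's theorem.
So $w$ comes from a family $\cV$ over an open subset of the $v$-line.
Its determinant is $\pr^*\det E$ by Hilbert's Theorem 90, and its Kodaira--Spencer map vanishes because it does so over $K$.
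By Lemma \ref{lem:integrable}, $\cV$ is a connection.
We have $\cV_v\cong E^{[v^m]}$ on an interval, so Lemma \ref{lem:homog} gives (a) and (b).
Property (c) holds by the definition of $K_0$.

Suppose that $E$ is physically rigid, and let $\zeta^m=1$.
For general $\lambda>0$, the fibre $\cV_{\zeta\lambda}$ has type $\fF(\lambda^m)$.
Its rescaling by $\lambda^{-m}$ has the type and the determinant of $E$, so $\cV_{\zeta\lambda}\cong E^{[\lambda^m]}\cong\cV_\lambda$.
By Lemma \ref{lem:compare} and (c), we get $\zeta=1$.
Hence $m=1$.
\end{proof}

\section{Laplace integral representation}\label{sec:lap}

\begin{proposition}\label{prop:kernel}
Let $\cV$ be a connection on $X\times\Gm$ satisfying (b) and (c).
Let $\rho$ be the map $v\mapsto u=v^m$, let $j:X\times\Gm\to X\times\A^1_u$ be the inclusion, and define $N$ by $\hat N=j_{!*}\rho_+\cV$.
Then $N$ is simple and regular holonomic, and $\Lap(N)\cong\bigoplus_{\zeta^m=1}\cV_\zeta$.
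\end{proposition}
\begin{proof}
By (c), $\rho^*\rho_+\cV$ is a sum of non-isomorphic irreducible connections, which the Galois group permutes transitively.
So $\rho_+\cV$ is irreducible and $N$ is simple.
The formula for $\Lap(N)$ is immediate.

By (b), we have $\hat N^{[c]}\cong c^*\hat N$ for all $c>0$.
The inversion formula and Proposition \ref{prop:resc} give
\[
N^{[c]}\cong\Bigl(\int\hat N\,e^{ut}\,du\Bigr)^{[c]}
\cong\int(c^*\hat N)\,e^{cut}\,du
=\int c^*\bigl(\hat N\,e^{ut}\bigr)\,du\cong N .
\]
Restrict $N$ to any smooth curve in $X\times\A^1$ and take any cohomology module.
At each point of the completed curve, its irregular values form a finite set which is stable under multiplication by $2$.
So they are zero.
By the curve test \cite[Theorem 6.1.6]{HTT}, $N$ is regular.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Twisting $E$ by $e^{-g/r}$ preserves all three notions of rigidity, and it corresponds to a translation of $t$ by a function on $X$.
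So we may assume that $\det E$ is regular.
The assertion then follows from Theorem \ref{thm:family} and Proposition \ref{prop:kernel}.
\end{proof}

\section{Invariance of the number of accessory parameters}\label{sec:acc}

This section is devoted to Theorem \ref{thm:B}.
We place holonomic modules in degree zero and normalize the six operations as for perverse sheaves.
The dual is denoted by $\mathbb D$.

\subsection{Direct images of parabolic classes}

\begin{lemma}\label{lem:lift}
Let $\delta:P\to W$ be the inclusion of a smooth irreducible divisor.
Let $\cI=j_{!*}U$, where $U$ is a semisimple connection on an open subset of $W$ meeting $P$.
Then the identity of $U|_P$ extends to a morphism $j_{!*}(U|_P)\to\delta^!\cI[1]$.
\end{lemma}
\begin{proof}
Since $\cI$ has no submodule supported on $P$, the complex $\delta^!\cI[1]$ is a module.
The extension is unique if it exists, because a minimal extension has no quotient supported on the boundary.
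So we may work locally and assume that $P$ is principal.

Let $\Psi$ be the unipotent nearby cycles of $\cI$, with nilpotent operator $\nu$ and monodromy filtration $M_\bullet$.
Since $\cI$ has no quotient supported on $P$, we have $\delta^!\cI[1]=\Psi/\nu\Psi$.
As $M_{-1}\subset\nu\Psi$, the image of $M_0$ in $\Psi/\nu\Psi$ is a quotient of $M_0/M_{-1}$.
It is semisimple by (K2), and it equals $U|_P$ generically.
Hence it contains $j_{!*}(U|_P)$.
\end{proof}

\begin{proposition}\label{prop:push}
Let $f:P=Z\times\PP^1\to Z$ be the projection.
Let $V$ be a semisimple connection on a dense open subset $Y\subset P$, and let $\cM=j_{!*}V$ on $P$.
After shrinking $Z$, the following hold.
\begin{enumerate}[(i)]
\item Every $\xi\in H^1_p(Y,\End V)$ is the restriction of a unique $\tilde\xi\in\Ext^1(\cM,\cM)$.
\item If $f_+\cM$ is a connection $H$ placed in degree zero, then $f_+\tilde\xi\in H^1_p(Z,\End H)$.
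\end{enumerate}
\end{proposition}
\begin{proof}
Put $d=\dim Z$ and $W=P\times_ZP$.
Let $\delta:P\to W$ be the diagonal, $i:W\to P\times P$ the inclusion, and $g:W\to Z$ the projection.
Set $\cG=i^!(\mathbb D\cM\boxtimes\cM)$.
The formalism of cohomological correspondences \cite[Expos\'e III, \S3]{SGA5}, which uses only the six operations, gives
\[
\Ext^1(\cM,\cM)=\mathbb H^1(P,\delta^!\cG),\qquad
\Ext^1(f_+\cM,f_+\cM)=\mathbb H^1(W,\cG).
\]
It identifies the map $f_+$ between these groups with the map induced by $\delta_+\delta^!\cG\to\cG$.

After shrinking $Z$, the inclusion $i$ is non-characteristic, so $\cG[d]$ is a module.
Its restriction to a general fibre of $g$ is an external product of two minimal extensions.
After shrinking $Z$ again, $\cG[d]$ is therefore the minimal extension of the semisimple connection $U=\pr_1^*V^\vee\otimes\pr_2^*V$ on $Y\times_ZY$.

Choose a smooth compactification $\bar Z$, and put $\bar P=\bar Z\times\PP^1$ and $\bar W=\bar P\times_{\bar Z}\bar P$.
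Let $\cI$ be the minimal extension of $U$ to $\bar W$, and let $\bar\cG=\cI[-d]$.
Since $U$ restricts to $\End V$ on the diagonal, Lemma \ref{lem:lift} gives maps
\[
H^1_p(Y,\End V)=\mathbb H^{-d}(\bar P,j_{!*}\End V)
\longrightarrow\mathbb H^1(\bar P,\delta^!\bar\cG)
\longrightarrow\mathbb H^1(\bar W,\bar\cG).
\]
The image of $\xi$ in the middle group restricts over $Z$ to a class $\tilde\xi$ which extends $\xi$.
It is unique by \eqref{eq:inj}.
This proves (i).

The class $f_+\tilde\xi$ is then the restriction of a class in $\mathbb H^1(\bar W,\bar\cG)=\mathbb H^1(\bar Z,g_+\bar\cG)$.
In the situation of (ii), $g_+\bar\cG$ equals $\End H[-d]$ over $Z$.
By (K1), it is the direct sum of $(j_{!*}\End H)[-d]$ and a complex supported on $\bar Z\setminus Z$.
So the restricted class lies in $H^1_p(Z,\End H)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:B}}

The transform commutes with restriction to open subsets of $X$ and with closed embeddings into $X$.
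So we may assume that the support of $M$ dominates $X$, and we may shrink $X$.
The same is then true of $\hat M$.
The two modules play symmetric roles, up to a sign in the variable.

\medskip\noindent
\textbf{Case 1: one of the supports is a hypersurface.}
Say that $M$ is given by a connection $V$ on a hypersurface $\Sigma$, finite \'etale over $X$.
Then $\hat M$ is the direct image of $V\otimes e^{-ut}$ from $\Sigma\times\A^1_u$.
So $\End\hat M$ is the direct image from $(\Sigma\times_X\Sigma)\times\A^1_u$ of
\[
\Hom(\pr_1^*V,\pr_2^*V)\otimes e^{u(t_1-t_2)}.
\]
Off the diagonal, $t_1-t_2$ is invertible, so the integral over $u$ vanishes and there is no cohomology.
By Lemma \ref{lem:par}, $h(\hat M)=\dim H^1_p(\Sigma\times\A^1,\End V)=h(M)$.

\medskip\noindent
\textbf{Case 2: both modules have full support.}
By symmetry, it suffices to prove $h(M)\le h(\hat M)$.
Let $V_0$ be the connection defined by $M$ on a dense open set $Y_0$.
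By Proposition \ref{prop:push} (i) with $Z=X$, each $\xi\in H^1_p(Y_0,\End V_0)$ extends to a class $\eta\in\Ext^1(M,M)$.
Let $\hat\eta\in\Ext^1(\hat M,\hat M)$ be its transform.
Take a dense open $Z\subset X\times\A^1_u$ on which $\hat M$ is a connection $H$.
The linear map $\xi\mapsto\hat\eta|_Z$ is injective, because the transform is an equivalence and \eqref{eq:inj} applies to $\hat M$.

It remains to show that $\hat\eta|_Z\in H^1_p(Z,\End H)$.
We apply Proposition \ref{prop:push} over $Z$ to $V=\pr^*V_0\otimes e^{-ut}$ and to the class $\pr^*\xi$, which is parabolic by Lemma \ref{lem:par} (iii).
On a general fibre, $V$ has no regular part at $t=\infty$.
So, after shrinking $Z$, the module $\cM$ is the full direct image of $\pr^*M\otimes e^{-ut}$ from $Z\times\A^1$, and $f_+\cM=H$.
By uniqueness, the extension of $\pr^*\xi$ is the class induced by $\eta$.
Its direct image is $\hat\eta|_Z$, which is parabolic by Proposition \ref{prop:push} (ii). \qed

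\section{Rigidity of the kernel}\label{sec:kernel}

\subsection{Proof of Theorem \ref{thm:C}}

As before, we may assume that $\det E$ is regular.
Take $\cV$ from Theorem \ref{thm:family}.
The connection $\cV'=\pr_1^*\cV\otimes\pr_2^*\cV$ on $X^2\times\Gm$ also satisfies (b) and (c).
Let $N$ be the module attached to $\cV'$ by Proposition \ref{prop:kernel}.
Then (i) holds.

\medskip\noindent
\textbf{Proof of (ii).}
By Lemma \ref{lem:par} (ii), $h(\hat N)$ is the dimension of $H^1_p$ of the connection
\[
\bigoplus_{\zeta^m=1}\Hom(\zeta^*\cV',\cV')=\cO\oplus\cA
\]
on $X^2\times\Gm$, where $\cO$ denotes the scalar endomorphisms.

For very general $\lambda>0$, the fibre of the summand indexed by $\zeta$ is $F_\zeta\boxtimes F_\zeta$, with $F_\zeta=\Hom(\cV_{\zeta\lambda},\cV_\lambda)$.
For $\zeta\neq1$, we have $H^0(F_\zeta)=0$ by (c).
Hence $H^0$ and $H^1$ of $F_\zeta\boxtimes F_\zeta$ vanish; this is the reason for passing to $E\boxtimes E$.
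For $\zeta=1$, the connection $\cV_\lambda\cong E^{[\lambda^m]}$ is irreducible and cohomologically rigid.
So Lemma \ref{lem:par} (iii) gives
\[
H^0(X^2,\cA_\lambda)=H^1_p(X^2,\cA_\lambda)=0 .
\]

Over a dense open subset of $\Gm$, the direct images of $\cA$ are connections compatible with base change, and the one in degree zero vanishes.
By the Leray spectral sequence, $H^1_p(X^2\times\Gm,\cA)$ injects into $H^1(X^2,\cA_\lambda)$.
Its image is parabolic, so it is zero.
Thus $h(\hat N)=b_1(\bar X^2)$.

Let $L$ be the connection defined by $N$ on a smooth open subset $Y$ of its support.
Theorem \ref{thm:B} gives
\[
b_1(\bar Y)+\dim H^1_p(Y,\End^0L)=b_1(\bar X^2).
\]
Since $Y$ dominates $X^2$, we have $b_1(\bar Y)\ge b_1(\bar X^2)$.
Therefore $H^1_p(Y,\End^0L)=0$.

\medskip\noindent
\textbf{Proof of (iii).}
We first show that the monodromy of $L$ has algebraic traces.
For $\tau\in\Aut(\C)$, the connection $E^{[\tau]}$ is irreducible and cohomologically rigid.
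Its determinant has finite order, its exponents are rational, and its irregular values are those of $E$.
So its determinant and its formal type are defined over the field $k$ chosen for $E$.

Apply Proposition \ref{prop:spread} to $E^{[\tau]}$ with $T=1$.
Then $u=1$, so $\cW_s\cong E^{[\tau]}$ for all $s$ near $s_0$.
Since $S(k)$ is dense in $S(\C)$, the connection $E^{[\tau]}$ is defined over $k$.
Hence the $E^{[\tau]}$ fall into countably many isomorphism classes.

The connection $\cV^{[\tau]}$ satisfies (a) and (b) for $E^{[\tau]}$.
These conditions determine its fibres over $\R_{>0}$.
As in the proof of Lemma \ref{lem:homog}, they therefore determine $\cV^{[\tau]}$ up to a twist by $v^{j/r}$.
Since $N^{[\tau]}$ is constructed from $\cV^{[\tau]}$, the $L^{[\tau]}$ also fall into countably many classes.
A transcendental number has uncountably many conjugates, so the traces of $L$ are algebraic.

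Next, for $\sigma\in\Aut(\C)$, let ${}^\sigma(-)$ denote the base change of varieties and $\mathcal D$-modules by $\sigma$.
This acts on the coefficients of the equations, and it should not be confused with $[\tau]$.
The connection ${}^\sigma E$ satisfies the same hypotheses as $E$.
The geometric generic fibre of ${}^\sigma\cV$ is irreducible of type $({}^\sigma\fF)(v^m)$.
Apply Lemma \ref{lem:iso} (i) at a very general positive point, and then Lemma \ref{lem:homog} with $B=\Gm$.
This shows that ${}^\sigma\cV$ satisfies (b), while (a) and (c) for ${}^\sigma E$ are clear.
By the argument above, the monodromy of ${}^\sigma L$ has algebraic traces for every $\sigma$.

We now use the theorem of Simpson and Budur--Wang \cite[Theorem 1.3.1]{BW} in the case of a single point.
It says that a regular rank one connection has finite order if all its conjugates under $\Aut(\C)$ have algebraic monodromy.
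This applies to $\det L$.
It also applies to $z^\alpha$ on $\Gm$ for each exponent $\alpha$ of $L$, because $\sigma(\alpha)$ is an exponent of ${}^\sigma L$.
This proves (iii).

If $E$ is physically rigid, then $m=1$, and the same proof works with $\cV'=\cV$. \qed

\subsection{Proof of Corollary \ref{cor:D}}

Take $N$ and $L$ from Theorem \ref{thm:C}.

(i) The local system of $L$ is irreducible and rigid, with finite determinant and quasi-unipotent local monodromy.
Such a local system is a direct summand of a polarizable rational variation of Hodge structure with quasi-unipotent local monodromy.
This is \cite[Theorem 5]{Si}, combined with \cite[Chapter 10]{Mo06} in the quasi-projective case.
By Saito's extension theorem \cite{Sai}, $N$ is a summand of the module underlying a polarizable pure Hodge module.

For general $x\in X$, the restriction of this module to $X\times\{x\}\times\A^1$ is non-characteristic, hence pure.
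Call it $N'$.
Then $\Lap(N')$ has the summand $(E\boxtimes E)|_{X\times\{x\}}=E^{\oplus r}$.

(ii) By assumption, on an affine open subset of $Y$, the connection $L$ is a subquotient of a cohomology module of the direct image of $\cO_{Y'}$, for some $Y'\to Y$.
Write $(g,f)$ for the composite $Y'\to X^2\times\A^1$.
Direct image by an affine embedding is exact, so $N$ is a subquotient of some $\cH^k(g,f)_+\cO_{Y'}$.
Since $\Lap$ is exact on regular modules, $E\boxtimes E$ is a subquotient of $\cH^kg_+e^{-f}$.
We restrict to $X\times\{x\}$ for general $x$ and use generic base change. \qed

\section{An example}\label{sec:ex}

We show that the regular kernel in Theorem \ref{thm:A} cannot be replaced by a reduction to rank one of the kind that exists on $\PP^1$.
Let $P=x^6+y^6+1$ and consider the Pfaffian system
\begin{equation}\label{eq:K3}
dU=\begin{pmatrix}0&1\\P&1\end{pmatrix}\frac{dP}{2P}\,U .
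\end{equation}
It has the solutions $U={}^t(e^w,we^w)$ with $w^2=P$.
Let $Y=\{w^2=P\}$, and let $\pi:Y\to\A^2$ be the projection.
Then \eqref{eq:K3} is the irreducible connection $E=\pi_+e^w$ on $\{P\neq0\}$.

The surface $Y$ is the complement of an irreducible ample curve in a K3 surface, so $H^1(Y,\C)=0$.
For large $c$, the curve $\{w=c\}$ is connected, so $H^1(Y,\{w=c\};\C)=0$.
This relative group has the same dimension as $H^1(Y,e^{2w})$; see \cite{HR}.
Since $\End E=\pi_+\cO\oplus\pi_+e^{2w}$, Lemma \ref{lem:par} (ii) gives $h(E)=0$.
Thus $E$ is cohomologically rigid.

\begin{proposition}
The connection $E$ cannot be obtained from the trivial rank one connection by a composition of the following operations on irreducible connections over $\C(x,y)$:
\begin{enumerate}[(1)]
\item a birational change of variables;
\item tensor product with a rank one connection;
\item a partial Fourier--Laplace transform of the minimal extension to $\A^2$, when the result has full support.
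\end{enumerate}
\end{proposition}
\begin{proof}
For a regular holonomic module $N$ on $\A^2\times\A^1_t$, let $\Sigma(N)$ be the set of irreducible surfaces which dominate $\A^2$ and whose conormal variety is a component of the characteristic variety $\Ch(N)$.
Let $\mathcal K$ be the class of irreducible connections which are generically subquotients of some $\Lap(N)$ such that every member of $\Sigma(N)$ is birationally ruled.
The trivial connection lies in $\mathcal K$, with $N=\delta(t)$.

The class $\mathcal K$ is stable under (1), since the condition concerns only the generic point of $\A^2$.
It is stable under (2), since a rank one connection is the product of some $e^g$ and a regular connection, and $e^g$ corresponds to a translation of $t$.

For (3), the transform of $\Lap(N)$ in $x$ is $\Lap(\cH^0RN)$, where
\[
RN=\int N(x,y,t'-x\xi)\,dx
\]
is a regular holonomic complex in $(\xi,y,t')$.
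To estimate its characteristic variety, take the full direct image of $N$ to $\PP^2_{x,t}\times\A^1_y$.
The integral then becomes a proper direct image along the lines $t=t'-x\xi$, and we apply Kashiwara's estimate.
The points at infinity of these lines contribute only covectors with no $dt'$ component.
So, where the last cotangent coordinate $\gamma$ is nonzero, $\Ch(RN)$ is contained in the image of $\Ch(N)$ under the isomorphism
\[
(x,y,t;\alpha,\beta,\gamma)\longmapsto(\alpha/\gamma,\ y,\ t+x\alpha/\gamma;\ -\gamma x,\ \beta,\ \gamma).
\]
Hence each member of $\Sigma(\cH^0RN)$ is birational to the projectivization of a component of $\Ch(N)$ on which $\gamma\not\equiv0$.
This projectivization is birational either to a member of $\Sigma(N)$ or to a projective bundle over a curve or a point.
In both cases it is ruled.
Thus $\mathcal K$ is stable under (3).

It remains to show that $E\notin\mathcal K$.
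Suppose that $E$ is a subquotient of $\Lap(N)$.
Pull $N$ back to $\{w\ne0\}\subset Y$ and replace $t$ by $t+w$.
The resulting module has a simple subquotient $N'$ such that $\cO$ is a subquotient of $\Lap(N')$.
Since $\hat N'|_{u=c}\cong\Lap(N')^{[c]}$, the module $\cO$ is a subquotient of this fibre for every $c>0$.
So the generic stalk $W$ of $\hat N'$, regarded as a connection relative to $\C(u)$, has a trivial subquotient.

Let $W'\subset W$ be the largest relative subconnection with no trivial subquotient.
The map $W'\to W/W'$ induced by $\partial_u$ is a morphism of relative connections, so it vanishes by maximality.
As $\hat N'$ is simple, we get $W'=0$.
Thus $W$ has nonzero relatively horizontal sections.
Their span is stable under $\partial_u$, so it is all of $W$.

It follows that $N'=\cO\boxtimes N_1$ for a regular module $N_1$ on $\A^1$.
Since $\Lap(N_1)\neq0$, the module $N_1$ has a singular point $t_0\in\A^1$.
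Therefore $\Sigma(N)$ contains the surface $(t-t_0)^2=P$.
This surface is birational to a K3 surface, so it is not ruled.
\end{proof}

\end{document}
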